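\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cmax}{C_{\max}}
\newcommand{\allow}[1]{\mathcal{M}_{#1}}
\newcommand{\Clear}{\mathrm{Clear}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\nxt}{\mathrm{next}}

\title{Pure Nash Equilibria on Unrelated Machines\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A schedule is lex-jump optimal if no job can finish earlier by changing its machine. These schedules are the local optima of a basic heuristic for makespan minimization, and they are the pure Nash equilibria of selfish load balancing. For more than twenty years, efficient algorithms for finding one have been known on related machines and on restricted identical machines, but not on restricted related or unrelated machines.

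We show that on unrelated machines every schedule can be turned into a lex-jump optimal one in polynomial time without increasing its makespan. In particular, an exact equilibrium within a factor of~$2$ of the optimal makespan can be computed efficiently. The proof is a polynomial-time reduction to mean-payoff games, combined with a recent polynomial-time algorithm for these games. We also show that the problem becomes PLS-complete as soon as two jobs may swap their machines, even if only swaps that benefit both jobs are permitted.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A simple way to balance load is to keep moving jobs to machines on which they finish earlier. Much is known about the schedules at which this process can stop. Brunsch, R\"oglin, Rutten, and Vredeveld~\cite{BRRV} showed that with $m$ restricted machines the worst of them can exceed the optimal makespan by a factor of $\Omega(\log m/\log\log m)$, even under heavy random noise. They asked whether the local optima that are actually reached are better. Good local optima always exist, since some optimal schedule is locally optimal. In this article we ask whether a good local optimum, or indeed any local optimum, can be computed efficiently.

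We are given jobs $J=\{1,\ldots,n\}$ and machines $M=\{1,\ldots,m\}$. Job~$j$ may be assigned to any machine~$i$ from a nonempty set $\allow{j}\subseteq M$, where it takes time $p_{ij}>0$. For arbitrary $p_{ij}$ the machines are called \emph{unrelated}. They are \emph{restricted related} if $p_{ij}=p_j/s_i$ for processing requirements~$p_j$ and speeds~$s_i$, and \emph{restricted identical} if in addition all speeds are equal. They are \emph{unrestricted} if $\allow{j}=M$ for all~$j$. The \emph{load} of a machine is the total processing time of its jobs, and all these jobs finish at that time. We consider two kinds of local steps.
\begin{itemize}
\item A \emph{jump} moves one job to another machine. It is improving if the job then finishes strictly earlier. A schedule without an improving jump is \emph{lex-jump optimal}. If each job is a player who minimizes its finishing time, these schedules are the pure Nash equilibria.
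\item A \emph{swap} exchanges the machines of two jobs. We call it improving if both jobs then finish strictly earlier. A schedule with neither an improving jump nor an improving swap is \emph{swap stable}.
\end{itemize}
An improving step lowers the larger of the two loads involved. So it lexicographically decreases the vector of loads sorted in nonincreasing order. This vector can be encoded as an integer of polynomial length, and hence both search problems belong to the class PLS~\cite{JPY}.

\paragraph{Notation.}
A schedule~$\sigma$ assigns to each job~$j$ a machine $\sigma(j)\in\allow{j}$. We write $L_i(\sigma)$ for the load of machine~$i$ and $\cmax(\sigma)=\max_i L_i(\sigma)$ for the makespan. Thus $\sigma$ is lex-jump optimal if and only if
\begin{equation}
\label{eq:nash}
L_{\sigma(j)}(\sigma)\le L_k(\sigma)+p_{kj}\qquad\text{for all } j\in J \text{ and } k\in\allow{j}\setminus\{\sigma(j)\}.
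\end{equation}
Processing times are rational and encoded in binary. After scaling we may take them to be integers. For a set~$S$ of jobs let $p_i(S)=\sum_{j\in S}p_{ij}$. The bracket $[\,\cdot\,]$ is~$1$ if the enclosed statement is true and~$0$ otherwise. Appendix~\ref{app:notation} lists the remaining notation.

\paragraph{Mean-payoff games.}
A \emph{mean-payoff game} is played on a finite directed graph with integer edge weights~$w$ in which every vertex has an outgoing edge. Each vertex belongs to one of two players, Max and Min. A token moves forever, and the owner of the current vertex chooses the next edge. Max maximizes and Min minimizes the long-run average weight. Every start vertex~$v$ has a value $\val(v)$. Moreover, Min can fix one outgoing edge at each of her vertices such that, from every~$v$, the average is at most $\val(v)$ whatever Max does~\cite{EM,GKK}. The \emph{mean-payoff problem} is to decide whether $\val(v)\le0$, with weights given in binary. Testing $\val(v)\ge 0$ is the same problem with the players exchanged and the weights negated.

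\begin{prop}[see \cite{MPG}]
\label{prop:mpg}
The mean-payoff problem can be solved in deterministic polynomial time.
\end{prop}

The source~\cite{MPG} is a recent preprint that gives strongly polynomial bounds. We use Proposition~\ref{prop:mpg} as a black box and have not checked its proof. It enters only at the very end, to answer oracle queries. Neither our reduction nor our hardness result depends on it. If the earlier algorithm of~\cite{OAI} is used instead, which takes time $2^{O(\log^2 L)}$ on inputs of length~$L$, our running time becomes quasi-polynomial.

\paragraph{Our results.}
Table~\ref{tab:results} gives an overview. Our main result (Theorem~\ref{thm:main}) is that a lex-jump optimal schedule on unrelated machines can be computed in polynomial time. The algorithm may be started from any schedule and does not increase the makespan, a property known as \emph{Nashification}. Requiring an exact equilibrium therefore costs nothing in terms of approximation: every polynomial-time approximation algorithm for the makespan can be made to return one. In particular, the lower bounds in~\cite{BRRV} for restricted machines can be avoided by choosing the local optimum well. The result also covers all weighted singleton congestion games with increasing affine latencies.

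\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
machines & solution & previously & this article\\\hline
unrestricted related & lex-jump optimal & polynomial \cite{FKKMS,FGLMR} & \\
restricted identical & lex-jump optimal & polynomial \cite{GLMM} & \\
restricted related & lex-jump optimal & in PLS & polynomial (Section~\ref{sec:jump})\\
unrelated & lex-jump optimal & in PLS & polynomial (Section~\ref{sec:jump})\\
unrelated & swap stable & in PLS & PLS-complete (Section~\ref{sec:swap})\\\hline
\end{tabular}
\caption{The complexity of finding a local optimum. The two new polynomial bounds use Proposition~\ref{prop:mpg}.}
\label{tab:results}
\end{table}

Our second result (Theorem~\ref{thm:swap}) shows that tractability ends at single jobs. Finding a swap stable schedule is PLS-complete, even if every job has at most three allowed machines. It follows that an equilibrium against coalitions of at most~$k$ jobs can be found in polynomial time for $k=1$, while the problem is PLS-complete for every fixed $k\ge2$.

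\paragraph{Related work.}
Fotakis et al.~\cite{FKKMS} observed that on unrestricted related machines, list scheduling in the order of nonincreasing size yields an equilibrium. Feldmann et al.~\cite{FGLMR} gave a Nashification algorithm for the same model. The closest result to ours is the polynomial-time Nashification algorithm of Gairing, L\"ucking, Mavronicolas, and Monien~\cite{GLMM} for restricted identical machines, which is based on blocking flows. We are not aware of a later polynomial-time algorithm for restricted related machines. In their study of weighted congestion games, Fotakis et al.~\cite{FKLMPS} list unrestricted parallel links and restricted identical links as the only cases known to be tractable. They prove PLS-completeness for linear latencies on series-parallel networks.

Sequences of improving jumps can be exponentially long~\cite{EKM,ARV}. Dumrauf, Monien, and Tiemann~\cite{DMT} proved PLS-completeness for a scheduling neighborhood that reassigns a large constant number of jobs at once. Equilibria against coalitions on unrelated machines were studied by Andelman, Feldman, and Mansour~\cite{AFM}.

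Several of our tools are borrowed. Raising the prices of overdemanded items until a least equilibrium is reached goes back to~\cite{KC,DGS}. Fixing jobs for good once load bounds protect them is in the spirit of~\cite{GLMM}. The link between min-max inequalities and mean-payoff games is standard~\cite{MSS,AGG}, and small monotone circuits for weighted threshold functions are due to Beimel and Weinreb~\cite{BW}. Our hardness proof lets two copies of a circuit take turns, as in~\cite{Krentel,SY}.

Section~\ref{sec:jump} presents the algorithm, and Section~\ref{sec:swap} contains the hardness proof. The two sections can be read independently.

\section{Lex-jump Optimal Schedules}
\label{sec:jump}

\begin{theorem}
\label{thm:main}
There is a deterministic polynomial-time algorithm with an oracle for the mean-payoff problem that, given an instance with unrelated machines and a schedule~$\sigma_0$, computes a lex-jump optimal schedule~$\sigma$ with $\cmax(\sigma)\le\cmax(\sigma_0)$. By Proposition~\ref{prop:mpg}, such a schedule can thus be computed in polynomial time.
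\end{theorem}

We fix the jobs from high loads to low loads. Before job~$j$ can be fixed on a machine of load at most~$H$, we need to know that every other allowed machine~$k$ will end with load at least $H-p_{kj}$, although its jobs may still move. We obtain such guarantees from prices that only rise and never exceed the final loads. These prices are introduced in Section~\ref{sub:prices}. Section~\ref{sub:algorithm} shows that polynomially many price computations suffice, and Section~\ref{sub:games} reduces each of them to mean-payoff games. Throughout, the $p_{ij}$ are positive integers and $C=\cmax(\sigma_0)$.

\subsection{Prices}
\label{sub:prices}

Every machine~$i$ has an integer counter $z_i\ge0$. If $z_i=an+r$ with $0\le r<n$, then the \emph{price} of machine~$i$ for job~$j$ is
\[
q_{ij}(z)=a+[j\le r].
\]
Increasing~$z_i$ by one raises the price for the single job $r+1$ from~$a$ to $a+1$. The largest price of machine~$i$ is $\lceil z_i/n\rceil$. For $i\in\allow{j}$ we call $q_{ij}(z)+p_{ij}$ the \emph{offer} of~$i$ to~$j$. The \emph{cheapest machine} of~$j$ is the one with the smallest offer, with ties broken in favor of the smaller index.

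Let $F$ be a set of \emph{frozen} jobs, each of which has a fixed machine, and let $f_i$ be the total processing time of the frozen jobs on machine~$i$. All other jobs are \emph{free}.

\begin{definition}
Fix~$F$ and an integer threshold $H\ge1$. A free job is \emph{priced out} at $(z,H)$ if all its offers are at least~$H$. Otherwise it \emph{bids for} its cheapest machine. With $S_i$ denoting the set of jobs that bid for~$i$, the \emph{demand} on~$i$ is $D_i=f_i+p_i(S_i)$. Machine~$i$ is \emph{overloaded} if $S_i\ne\emptyset$ and $D_i\ge H$. The vector~$z$ is
\begin{itemize}
\item \emph{clearing} if no machine is overloaded, and
\item \emph{covered} if $D_i\ge\lceil z_i/n\rceil$ for all machines~$i$.
\end{itemize}
\end{definition}

Vectors are compared componentwise. Offers are nondecreasing in~$z$, so a job that is priced out remains so when~$z$ grows.

\begin{lemma}
\label{lem:least}
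For all $z^0$, $H$, and $F$, there is a least clearing vector $z\ge z^0$, which we denote by $\Clear(z^0,H,F)$. It is reached from~$z^0$ by repeatedly increasing the counter of an overloaded machine by one. If $H\le C$ and all entries of~$z^0$ are at most $nC$, then so are all entries of $\Clear(z^0,H,F)$.
\end{lemma}

\begin{proof}
Every vector whose entries are at least $nH$ is clearing, because all free jobs are priced out. Let $y\ge z^0$ be any clearing vector. We claim that the process maintains $z\le y$. Suppose that $z\le y$, that machine~$i$ is overloaded at~$z$, and that $z_i=y_i$. Then the offers of~$i$ are the same at~$z$ and at~$y$, while all other offers are at least as large at~$y$. Every job that bids for~$i$ at~$z$ therefore does so at~$y$. So $i$ is overloaded at~$y$, a contradiction. Hence $z_i<y_i$, and the claim follows.

The process thus stops at a clearing vector that lies below every clearing $y\ge z^0$. For the last statement take $y=(nC,\ldots,nC)$.
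\end{proof}

The next lemma is the reason why prices bound loads from below. A machine loses a job only if the remaining jobs still cover its new price.

\begin{lemma}
\label{lem:covered}
If $z^0$ is covered for $H$ and~$F$, then so is $\Clear(z^0,H,F)$.
\end{lemma}

\begin{proof}
Consider one step of the process from Lemma~\ref{lem:least}, in which the overloaded machine~$i$ has counter $z_i=an+r$. The only price that changes is that of~$i$ for job $\ell=r+1$. Hence no machine other than~$i$ loses demand, and $i$ can only lose job~$\ell$. We have to show that the new demand on~$i$ is at least $a+1$.

If $\ell$ bids for~$i$ before the step, then $a+p_{i\ell}\le H-1$. The new demand is then at least $D_i-p_{i\ell}\ge H-p_{i\ell}\ge a+1$. Otherwise the demand does not change. Since $i$ is overloaded, it has a bidder~$j$, and $a+1\le q_{ij}(z)+p_{ij}<H\le D_i$.
\end{proof}

The process may take exponentially many steps. We use it only in the analysis, and compute its outcome differently in Section~\ref{sub:games}.

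\subsection{The Algorithm}
\label{sub:algorithm}

The algorithm maintains a complete schedule~$\sigma$ next to the prices. This schedule serves as a fallback: a job that is priced out is frozen on its machine in~$\sigma$, no matter where it was bidding last. Given the current~$z$ and~$F$, we call a threshold~$h$ \emph{safe} if no job is priced out at $(\Clear(z,h,F),h)$.

\begin{center}
\parbox{0.95\linewidth}{%
\textbf{Algorithm 1:}
\begin{tabbing}
00.\quad\=\quad\=\quad\=\kill
1.\> $\sigma:=\sigma_0$, \ $F:=\emptyset$, \ $z:=0$, \ $H:=C$\\
2.\> \textbf{loop}\\
3.\>\> \textbf{repeat}\\
4.\>\>\> Freeze every job $j$ that is priced out at $(z,H)$ on machine $\sigma(j)$.\\
5.\>\>\> $z:=\Clear(z,H,F)$\\
6.\>\> \textbf{until} no job is priced out at $(z,H)$\\
7.\>\> Move every free job in $\sigma$ to its cheapest machine.\\
8.\>\> \textbf{if} $F=J$ \textbf{then return} $\sigma$\\
9.\>\> Find $h\in\{2,\ldots,H\}$ such that $h$ is safe and $h-1$ is not.\\
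10.\>\> Set $z:=\Clear(z,h,F)$ and move every free job to its cheapest machine.\\
11.\>\> $H:=h-1$\\
12.\> \textbf{end loop}
\end{tabbing}}
\end{center}

In line~9 the threshold~$H$ is safe, because $z$ is clearing and no job is priced out. The threshold~$1$ is not safe, because there is a free job and all offers are positive. A binary search that maintains a safe upper end and an unsafe lower end therefore finds~$h$. It does not need safety to be monotone in~$h$.

We call one iteration of the outer loop a \emph{phase}. An execution of line~7 is a \emph{reassignment with threshold~$H$}, and an execution of line~10 is a \emph{reassignment with threshold~$h$}. Thresholds never increase, counters never decrease, and frozen jobs never move.

\begin{lemma}
\label{lem:reassign}
Consider a reassignment with threshold~$h$ that changes $\sigma$ into~$\sigma'$, and let~$z$ be the counter vector after it. For every machine~$i$ the following holds.
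\begin{enumerate}
\item[(a)] If $i$ carries a free job in~$\sigma'$, then $L_i(\sigma')\le h-1$. Otherwise $L_i(\sigma')\le L_i(\sigma)$.
\item[(b)] $L_i(\sigma')\ge\lceil z_i/n\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector~$z$ is clearing for~$h$ and no job is priced out. So the loads of~$\sigma'$ equal the demands, and a machine with a free job has load less than~$h$. Any other machine carries only frozen jobs, and these were on it in~$\sigma$ as well. This proves~(a).

For~(b) we show by induction over the reassignments that $z$ is covered. Consider the first execution of line~4 in a phase. In the first phase, $z=0$ is trivially covered after it. In a later phase, every free job is on its cheapest machine because of the preceding line~10. Line~4 freezes some of these jobs where they are, and the others bid for the machines they are on. The demands then equal the loads, and $z$ is covered by the induction hypothesis. Line~5 keeps $z$ covered by Lemma~\ref{lem:covered}. Further executions of line~4 only add demand. This gives~(b) for line~7.

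Now let~$z$ be the vector after line~7. Since $h$ is safe, no job is priced out at $(\Clear(z,h,F),h)$, and hence none is priced out at $(z,h)$. So the demands at $(z,h)$ are the loads after line~7, and $z$ is covered for threshold~$h$. Lemma~\ref{lem:covered} gives~(b) for line~10.
\end{proof}

\begin{lemma}
\label{lem:correct}
The schedule returned by Algorithm~1 is lex-jump optimal and has makespan at most~$C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reassign}(a), a reassignment with threshold~$h$ satisfies
\begin{equation}
\label{eq:noincrease}
L_i(\sigma')\le\max\{L_i(\sigma),\,h-1\}\qquad\text{for all } i\in M.
\end{equation}
All thresholds are at most~$C$, so the makespan never exceeds~$C$.

At the start of a phase, every machine that carries a free job has load at most~$H$. For the first phase this holds because $H=C$, and for later phases it follows from Lemma~\ref{lem:reassign}(a) and line~11.

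Let $H_j$ be the value of~$H$ when job~$j$ is frozen. At this moment $\sigma$ is still the schedule from the start of the phase, so the machine of~$j$ has load at most~$H_j$. All later reassignments have thresholds at most~$H_j$. By~\eqref{eq:noincrease}, the load of this machine stays at most~$H_j$. Moreover, all offers to~$j$ are at least~$H_j$ when it is frozen, and they never decrease. For the final~$\sigma$ and~$z$ and every $k\in\allow{j}$ we obtain
\[
L_{\sigma(j)}(\sigma)\le H_j\le q_{kj}(z)+p_{kj}\le\lceil z_k/n\rceil+p_{kj}\le L_k(\sigma)+p_{kj},
\]
where the last step is Lemma~\ref{lem:reassign}(b). This is condition~\eqref{eq:nash}.
\end{proof}

\begin{lemma}
\label{lem:calls}
Algorithm~1 terminates after $O(n\log(2C))$ evaluations of $\Clear$.
\end{lemma}

\begin{proof}
We show that every phase except possibly the first freezes a job. Let $\bar z$ be the counter vector in line~9 of the previous phase, and let $H=h-1$ be the threshold of the current one. Since $h-1$ was not safe, some job~$j$ is priced out at $(y,H)$, where $y=\Clear(\bar z,H,F)$.

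Suppose that the first execution of line~4 in the current phase freezes no job. Then $F$ is unchanged, and line~5 produces a vector $z\ge\bar z$ that is clearing for $H$ and~$F$. By the minimality of~$y$ we have $z\ge y$. So $j$ is priced out at $(z,H)$, and it is frozen in the next pass.

There are thus at most $n+1$ phases. Within a phase, every pass of the inner loop after the first freezes a job, so line~5 is executed at most $2n+1$ times in total. Lines~9 and~10 need $O(\log(2C))$ evaluations per phase.
\end{proof}

\subsection{Computing the Least Clearing Vector}
\label{sub:games}

Fix $z^0$, $H$, and $F$. We describe the clearing vectors $z\ge z^0$ by inequalities that involve only minima, maxima, and the addition of constants. The counters themselves are unsuitable as variables, because prices depend on them through division by~$n$. We use instead one integer variable $x_{ij}$ for each price, subject to
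\begin{align}
x_{ij}&\ge q_{ij}(z^0) &&(i\in M,\ j\in J), \label{eq:lower}\\
x_{i1}\ge x_{i2}\ge\dots\ge x_{in}&\ge x_{i1}-1 &&(i\in M). \label{eq:chain}
\end{align}
The integer solutions of~\eqref{eq:lower} and~\eqref{eq:chain} are exactly the matrices $q(z)$ with $z\ge z^0$, and $z$ is recovered as $z_i=\sum_j x_{ij}$.

Let $U_i$ be the set of free jobs that are allowed on machine~$i$. For $j\in U_i$ define
\[
t_{ij}(x)=\min\Big(\{H-p_{ij}\}\cup\big\{x_{kj}+p_{kj}-p_{ij}+[k>i] \;:\; k\in\allow{j}\setminus\{i\}\big\}\Big).
\]
By the tie-breaking rule, $j$ bids for~$i$ if and only if $x_{ij}<t_{ij}(x)$. Let $T_i=\max\{1,H-f_i\}$. Then machine~$i$ is overloaded if and only if its set~$S_i$ of bidders satisfies $p_i(S_i)\ge T_i$. A machine with $p_i(U_i)<T_i$ is never overloaded. For every other machine~$i$ we define
\[
Q_i(y)=\max_{S\subseteq U_i,\ p_i(S)\ge T_i}\ \min_{j\in S}\,y_j
\]
and add the inequalities
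\begin{equation}
\label{eq:quantile}
x_{i\ell}\ge Q_i\Big(\big(t_{ij}(x)-[j<\ell]\big)_{j\in U_i}\Big)\qquad(\ell\in J).
\end{equation}

\begin{lemma}
\label{lem:system}
Let $z\ge z^0$ and $x=q(z)$. Then $z$ is clearing if and only if $x$ satisfies~\eqref{eq:quantile}. Hence $q(\Clear(z^0,H,F))$ is the least integer solution of \eqref{eq:lower}--\eqref{eq:quantile}.
\end{lemma}

\begin{proof}
Let $z$ be clearing, and let $S\subseteq U_i$ satisfy $p_i(S)\ge T_i$. Some $j\in S$ does not bid for~$i$, that is, $x_{ij}\ge t_{ij}(x)$. For every~$\ell$, condition~\eqref{eq:chain} gives
\[
x_{i\ell}\ge x_{ij}-[j<\ell]\ge t_{ij}(x)-[j<\ell].
\]
As $S$ was arbitrary, \eqref{eq:quantile} holds.

Conversely, let machine~$i$ be overloaded. Write $z_i=an+r$ with $0\le r<n$, and let $\ell=r+1$. Then $x_{ij}=x_{i\ell}+[j<\ell]$ for all~$j$. Every $j\in S_i$ satisfies $t_{ij}(x)>x_{ij}$, and thus $t_{ij}(x)-[j<\ell]>x_{i\ell}$. Since $p_i(S_i)\ge T_i$, inequality~\eqref{eq:quantile} fails for this~$\ell$.
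\end{proof}

The definition of~$Q_i$ ranges over exponentially many sets and involves the processing times as weights. Both can be absorbed into a small circuit. The following lemma is a min-max form of the result of~\cite{BW}, and we include a proof.

\begin{lemma}
\label{lem:circuit}
Let $p_i(U_i)\ge T_i$, and let $B$ be the least integer with $2^B>p_i(U_i)$. One can construct in polynomial time a circuit of $O(n^2B)$ binary $\min$ and $\max$ gates that computes~$Q_i$.
\end{lemma}

\begin{proof}
Let $E=2^B-T_i$. For $S\subseteq U_i$, add $E$ and the numbers $p_{ij}$ with $j\in S$ in binary, and let $c_b(S)$ be the carry into position~$b$. Writing $\beta_b$ for the bit of value~$2^b$, we have $c_0(S)=0$ and
\[
c_{b+1}(S)=\Big\lfloor\tfrac12\Big(c_b(S)+\sum_{j\in S}\beta_b(p_{ij})+\beta_b(E)\Big)\Big\rfloor .
\]
All summands are less than~$2^B$, so $c_B(S)=\lfloor(p_i(S)+E)/2^B\rfloor$. This is positive if and only if $p_i(S)\ge T_i$.

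For a number~$\theta$ let $S(\theta)=\{j\in U_i:y_j\ge\theta\}$. We compute lists $Y_0,\ldots,Y_B$ such that, for every~$\theta$, exactly $c_b(S(\theta))$ entries of~$Y_b$ are at least~$\theta$. The list $Y_0$ is empty. To obtain $Y_{b+1}$, append to~$Y_b$ all $y_j$ with $\beta_b(p_{ij})=1$, and sort the result in nonincreasing order. Keep the entries in positions $2,4,6,\ldots$ if $\beta_b(E)=0$, and those in positions $1,3,5,\ldots$ otherwise. If $s$ entries of the sorted list are at least~$\theta$, then $\lfloor(s+\beta_b(E))/2\rfloor$ of the kept ones are, as required.

By induction every $Y_b$ has at most $n$ entries. So each sorting step can be carried out by a fixed network of $O(n^2)$ comparators, each consisting of one $\min$ and one $\max$ gate. The list $Y_B$ is nonempty because $c_B(U_i)\ge1$. Its maximum is at least~$\theta$ if and only if $p_i(S(\theta))\ge T_i$, which is equivalent to $Q_i(y)\ge\theta$. Hence this maximum equals $Q_i(y)$.
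\end{proof}

With a mean-payoff game we associate one integer variable $x_v$ and one inequality for every vertex~$v$:
\begin{equation}
\label{eq:game}
x_v\ge\begin{cases}
\max_{(v,u)}\big(w(v,u)+x_u\big) & \text{if $v$ belongs to Max},\\
\min_{(v,u)}\big(w(v,u)+x_u\big) & \text{if $v$ belongs to Min},
\end{cases}
\end{equation}
where $(v,u)$ ranges over the edges leaving~$v$. The next fact is well known~\cite{MSS,AGG}.

\begin{lemma}
\label{lem:game}
System~\eqref{eq:game} has an integer solution if and only if $\val(v)\le0$ for all~$v$.
\end{lemma}

\begin{proof}
Given a solution, let Min always choose an edge that attains the minimum. Then every edge $(v,u)$ of a play satisfies $w(v,u)\le x_v-x_u$. So the partial sums of the weights are bounded from above, and all values are at most~$0$.

Conversely, suppose that all values are at most~$0$. At each vertex of Min keep only the edge of her optimal strategy. The remaining graph has no cycle of positive weight. Let $x_v$ be the largest weight of a path that starts at~$v$ in this graph, the empty path included. Then $x_v\ge w(v,u)+x_u$ for every remaining edge, which implies~\eqref{eq:game}.
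\end{proof}

\begin{lemma}
\label{lem:clear}
If $H\le C$ and all entries of $z^0$ are at most $nC$, then $\Clear(z^0,H,F)$ can be computed in polynomial time with an oracle for the mean-payoff problem.
\end{lemma}

\begin{proof}
Let $x^*$ be the least solution of \eqref{eq:lower}--\eqref{eq:quantile}. By Lemmas~\ref{lem:least} and~\ref{lem:system}, its entries lie in $\{0,\ldots,C\}$. By binary search it suffices to decide, for given $i_0$, $j_0$, and~$\theta$, whether $x^*_{i_0j_0}\le\theta$. This is the case if and only if some solution satisfies $x_{i_0j_0}\le\theta$.

Introduce a variable $x_o$ that stands for zero. Replace the constants $q_{ij}(z^0)$ in~\eqref{eq:lower} and $H-p_{ij}$ in $t_{ij}$ by $x_o+q_{ij}(z^0)$ and $x_o+H-p_{ij}$, and add the inequality $x_o\ge x_{i_0j_0}-\theta$. The new system is invariant under adding the same integer to all variables. So it is solvable if and only if it has a solution with $x_o=0$, that is, if and only if $x^*_{i_0j_0}\le\theta$.

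Next, evaluate each right-hand side of~\eqref{eq:quantile} by the circuit from Lemma~\ref{lem:circuit}. Introduce a variable for each $t_{ij}$, for each circuit input, and for each gate. Require it to be at least the expression that defines it in terms of its immediate arguments. All these expressions are monotone, so solvability is unaffected. Finally, merge the lower bounds on each~$x_{ij}$ into a single maximum.

Now every variable has exactly one inequality, and this inequality is of the form~\eqref{eq:game}. We have obtained a mean-payoff game of polynomial size, and by Lemma~\ref{lem:game} one oracle query per vertex decides solvability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~1. By Lemma~\ref{lem:least} all counters stay at most $nC$, so every evaluation of $\Clear$ can be done as in Lemma~\ref{lem:clear}. Lemma~\ref{lem:calls} bounds the number of evaluations by a polynomial in the input length. By Lemma~\ref{lem:correct} the output has the required properties.
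\end{proof}

Lenstra, Shmoys, and Tardos~\cite{LST} compute in polynomial time a schedule on unrelated machines whose makespan is at most twice the optimum. Taking it as~$\sigma_0$ gives the first of two corollaries, both of which use Proposition~\ref{prop:mpg}.

\begin{cor}
On unrelated machines, and in particular on restricted related machines, a lex-jump optimal schedule whose makespan is at most twice the optimum can be computed in polynomial time.
\end{cor}

\begin{cor}
A pure Nash equilibrium can be computed in polynomial time in every weighted congestion game in which each player~$j$, of weight $p_j>0$, chooses one resource from a set~$\allow{j}$, and each resource~$i$ has latency $a_ix+b_i$ at total weight~$x$, where $a_i>0$ and $b_i\ge0$.
\end{cor}

\begin{proof}
Set $p_{ij}=a_ip_j$. For every $b_i>0$ add a job of processing time~$b_i$ that is allowed only on machine~$i$. Then loads are latencies.
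\end{proof}

\begin{remark}
The running time in Theorem~\ref{thm:main} can be made strongly polynomial. Positivity of the~$p_{ij}$, condition~\eqref{eq:nash}, and comparisons between the loads of two schedules depend only on signs of linear forms in the~$p_{ij}$ whose integer coefficients have $\ell_1$-norm at most $2n$. Theorem~\ref{thm:FT} in Appendix~\ref{app:FT} replaces the processing times by integers with $\mathrm{poly}(n,m)$ bits and preserves all these signs.
\end{remark}

\section{Swap Stable Schedules}
\label{sec:swap}

\begin{theorem}
\label{thm:swap}
Finding a swap stable schedule on unrelated machines is PLS-complete, even if every job is allowed on at most three machines.
\end{theorem}

We reduce from the problem of finding a cut in a graph with positive integer edge weights that cannot be improved by moving one vertex. This problem is PLS-complete~\cite{SY}. Our instance stores two cuts, and two machines carry loads that reflect their quality. One job chooses between these machines. The cut it selects is read by a circuit, which forces the other cut to be its successor in the local search. Since the job does not want to move, the successor is no better.

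\subsection{The Instance}

View a cut as a truth assignment~$x$ to the vertices. For each edge $\{u,v\}$ take the clauses $u\vee v$ and $\neg u\vee\neg v$, each with the weight of the edge. Let $N$ be the number of clauses, $w_\gamma$ the weight of clause~$\gamma$, and $W$ the total clause weight. The weight $\viol(x)$ of the clauses violated by~$x$ is the weight of the uncut edges. Let $\nxt(x)$ be obtained from~$x$ by the first flip that decreases $\viol$, and let $\nxt(x)=x$ if there is none.

By pushing negations to the inputs, we can construct in polynomial time a circuit of AND and OR gates of fan-in two with the following behavior. For each literal~$\ell$ it has an input that is true if and only if $\ell$ is false under~$x$. It also has a gate $o(\ell)$ that is true if and only if $\ell$ is false under $\nxt(x)$. Number the gates $1,\ldots,G$ in topological order, and let $\theta_t=2$ for an AND gate and $\theta_t=1$ for an OR gate. We add a gate~$0$ with $\theta_0=1$ and a single incoming wire. Define
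\[
R=4G+4,\qquad \eta=R+W+9,\qquad P=(N+1)\eta,\qquad K=2P,
\]
and the \emph{levels}
\[
\lambda_0=K+R+4,\qquad \lambda_t=K+R-4t\quad(1\le t\le G).
\]
All levels are at least $K+4$.

There are two copies $c\in\{0,1\}$. Copy~$c$ has a machine~$A^c$, a machine $V^c_\ell$ for each literal~$\ell$, and machines $I^c_t$ and $O^c_t$ for each gate $t=0,\ldots,G$. The \emph{source} of a wire in copy~$c$ is $A^c$ if the wire enters gate~$0$, it is $V^c_\ell$ if the wire comes from the input for~$\ell$, and it is $O^c_t$ if the wire comes from gate~$t$. Table~\ref{tab:jobs} lists the jobs. There $\delta=1/(4n)$, where $n$ is the total number of jobs. Multiplying all times by $4n$ makes them integers.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
job & allowed machines (processing time)\\\hline
selector & $A^0$ $(P+R+8)$, \ $A^1$ $(P+R+8)$\\\hline
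base job & $A^c$ $(P)$\\
variable job of $v$ & $V^c_v$ $(K)$, \ $V^c_{\neg v}$ $(K)$\\
clause job of $\gamma$ & $A^c$ $(w_\gamma)$, \ $V^c_\ell$ $(\eta)$ for both $\ell\in\gamma$\\
base job of gate $t$ & $I^c_t$ $(\lambda_t-\theta_t-\frac12)$\\
switch of gate $t$ & $I^c_t$ $(1)$, \ $O^c_t$ $(\lambda_t)$\\
wire into gate $t$ & its source $(\delta)$, \ $I^c_t$ $(1)$\\
lifter of $\ell$ & $O^c_0$ $(\delta)$, \ $V^c_\ell$ $(R)$\\
pusher of $\ell$ & $O^{1-c}_{o(\ell)}$ $(\delta)$, \ $V^c_{\neg\ell}$ $(1)$\\
evictor of $\ell$ & $O^{1-c}_{o(\ell)}$ $(\delta)$, \ $V^c_{\neg\ell}$ $(\delta)$, \ $V^c_\ell$ $(P)$\\\hline
\end{tabular}
\caption{The jobs. There is one selector. All other jobs exist in both copies~$c$.}
\label{tab:jobs}
\end{table}

A schedule defines assignments $x^0$ and $x^1$: literal~$\ell$ is false under~$x^c$ if and only if its variable job is on~$V^c_\ell$. Let $a$ be the copy for which the selector is on~$A^a$, and let $b=1-a$. The reduction maps the schedule to the cut~$x^a$.

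\subsection{Analysis}

Fix a swap stable schedule. The \emph{cost} of a job on an allowed machine is the load of that machine with the job on it and all other jobs where they are. Since no jump is improving, every job is on a machine where its cost is smallest. The \emph{coarse load} of a machine is its load without the terms equal to~$\delta$. These terms add up to at most~$1/4$ in any cost.

\begin{lemma}
\label{lem:literal}
If $V^c_\ell$ does not carry its variable job, then every other job allowed there has cost less than~$K$ on it. If it does carry the variable job, then it carries neither a clause job nor the evictor of~$\ell$.
\end{lemma}

\begin{proof}
Without the variable job, the load of $V^c_\ell$ is at most $N\eta+R+1+P+\frac14<K$. Suppose now that the variable job is there. A clause job on $V^c_\ell$ would have cost at least $K+\eta=K+R+W+9$, whereas its cost on~$A^c$ is at most $K+R+8+W+\frac14$. The evictor of~$\ell$ would have cost at least~$K$, whereas its cost on $V^c_{\neg\ell}$ is less than~$K$ by the first statement.
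\end{proof}

So a machine with a variable job has coarse load~$K$, plus~$R$ if it carries its lifter, plus~$1$ if it carries a pusher.

\begin{lemma}
\label{lem:gate}
The switch of gate~$t$ is on $O^c_t$ if and only if at least $\theta_t$ wires are on $I^c_t$. A wire into gate~$t$ is on $I^c_t$ if the coarse load of its source is at least $\lambda_t+4$. It is on its source if that coarse load is at most $K+1$.
\end{lemma}

\begin{proof}
If $k$ wires are on $I^c_t$, the switch has cost $\lambda_t+k-\theta_t+\frac12$ there. On $O^c_t$ its cost is between $\lambda_t$ and $\lambda_t+\frac14$. This proves the first statement. The cost of a wire on $I^c_t$ is always between $\lambda_t-\frac32$ and $\lambda_t+\frac32$. As $\lambda_t-\frac32>K+\frac54$, the other two statements follow.
\end{proof}

\begin{lemma}
\label{lem:read}
No machine $V^b_\ell$ carries its lifter. The coarse load of $O^a_{o(\ell)}$ is at least $K+4$ if $\ell$ is false under $\nxt(x^a)$, and it is~$0$ otherwise.
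\end{lemma}

\begin{proof}
The coarse load of $A^a$ is at least $K+R+8=\lambda_0+4$, and that of $A^b$ is at most $P+W\le K$. By Lemma~\ref{lem:gate}, the coarse loads of $O^a_0$ and $O^b_0$ are $\lambda_0$ and~$0$. A lifter of copy~$b$ thus has cost at most $\frac14$ on $O^b_0$ and stays there. A lifter of copy~$a$ has cost at least $K+R+4$ on $O^a_0$. By Lemma~\ref{lem:literal} its cost on its other machine is at most $K+R+\frac54$, so it is on that machine.

Consequently, the coarse load of $V^a_\ell$ is at least $K+R\ge\lambda_t+4$ for all $t\ge1$ if $\ell$ is false under~$x^a$, and it is less than~$K$ otherwise. For $1\le t<t'$ we have $\lambda_t\ge\lambda_{t'}+4$. By induction on~$t$, Lemma~\ref{lem:gate} now shows that $O^a_t$ has coarse load~$\lambda_t$ if gate~$t$ is true on input~$x^a$, and coarse load~$0$ otherwise.
\end{proof}

The next lemma is the only place where swaps are used.

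\begin{lemma}
\label{lem:write}
We have $x^b=\nxt(x^a)$. Moreover, $A^b$ carries no job of a clause that is satisfied by~$x^b$.
\end{lemma}

\begin{proof}
All jobs and machines in this proof belong to copy~$b$, except for the machines $O^a_t$. Let $\ell$ be a literal that is false under $\nxt(x^a)$. By Lemma~\ref{lem:read}, the pusher and the evictor of $\neg\ell$ have cost at most $\frac14$ on $O^a_{o(\neg\ell)}$. Hence this pusher is not on $V^b_\ell$, and this evictor is not on $V^b_{\neg\ell}$. The pusher of~$\ell$ has cost at least $K+4$ on $O^a_{o(\ell)}$. By Lemmas~\ref{lem:literal} and~\ref{lem:read} its cost on $V^b_{\neg\ell}$ is at most $K+\frac54$, so it is there.

Suppose that the variable job of~$\ell$ is on $V^b_{\neg\ell}$, which then has coarse load $K+1$. The evictor of~$\ell$ has cost at least~$K$ on this machine and on $O^a_{o(\ell)}$, and cost less than~$K$ on $V^b_\ell$. So it is on $V^b_\ell$. A clause job on $V^b_\ell$ would have cost at least $P+\eta$, whereas its cost on $A^b$ is at most $P+W+\frac14$. Hence $V^b_\ell$ has coarse load exactly~$P$.

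Now swap the variable job with the evictor. The finishing time of the variable job drops from at least $K+1$ to at most $K+\frac14$. That of the evictor drops from at least~$P$ to at most~$\frac54$. This contradicts swap stability. So the variable job is on $V^b_\ell$, and $x^b=\nxt(x^a)$.

Finally, consider a clause satisfied by~$x^b$. It contains $\neg\ell$ for some~$\ell$ as above. The machine $V^b_{\neg\ell}$ carries no variable job, no lifter, and not the evictor of $\neg\ell$. The clause job has cost at most $N\eta+\frac54<P$ there, and cost more than~$P$ on~$A^b$. So it is not on~$A^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Membership in PLS was noted in Section~\ref{sec:intro}. The instance can be built in polynomial time, and each job has at most three allowed machines. It remains to show that $x^a$ is locally optimal.

If a clause is violated by~$x^a$, then the machines of both its literals in copy~$a$ carry variable jobs. By Lemma~\ref{lem:literal} its job is on~$A^a$. So the selector has cost at least $K+R+8+\viol(x^a)$ on~$A^a$. By Lemma~\ref{lem:write}, its cost on~$A^b$ is at most $K+R+8+\viol(\nxt(x^a))+\frac14$. The selector has no improving jump and the weights are integers. Hence $\viol(x^a)\le\viol(\nxt(x^a))$, which means that no flip improves~$x^a$.
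\end{proof}

A schedule is a \emph{$k$-strong equilibrium} if no nonempty set of at most~$k$ jobs can change machines such that all of them finish strictly earlier.

\begin{cor}
For every fixed $k\ge2$, the following problems on unrelated machines are PLS-complete: finding a $k$-strong equilibrium, and finding a schedule whose sorted load vector cannot be decreased lexicographically by reassigning at most $k$ jobs.
\end{cor}

\begin{proof}
Every solution of either problem is swap stable, which gives hardness. Both neighborhoods have polynomial size. For membership in PLS it remains to see that a profitable deviation of a set of jobs decreases the sorted load vector. Let $X$ be the largest load of a machine that one of these jobs leaves. Every machine that gains or loses a job ends with load less than~$X$, and one of them had load~$X$ before.
\end{proof}

\section{Concluding Remarks}

On unrelated machines, stability against single jobs can be reached in polynomial time without increasing the makespan, while stability against pairs is PLS-complete. The first statement relies on an algorithm for mean-payoff games, and our reduction is not meant to be practical. It would be interesting to find a direct combinatorial algorithm, even for restricted related machines.

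Our algorithm does not follow a sequence of improving jumps. So it does not tell us which local optimum a natural pivoting rule reaches, and this form of the question of Brunsch et al.~\cite{BRRV} remains open. Two further questions concern the boundaries of our theorems. Section~\ref{sub:games} uses that offers depend on prices additively, and we do not know whether exact equilibria can be found in polynomial time for arbitrary increasing latencies. The construction in Section~\ref{sec:swap} uses unrelated processing times, and we do not know whether swaps already cause hardness on restricted related machines.

\appendix

\section{Table of notation}
\label{app:notation}

\begin{center}\small
\begin{tabular}{|ll|}\hline
$\allow{j}$, $p_{ij}$ & allowed machines and processing times of job $j$\\
$L_i(\sigma)$, $\cmax(\sigma)$ & load of machine $i$ and makespan in schedule $\sigma$\\
$C$ & makespan of the initial schedule $\sigma_0$\\
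$z_i$, $q_{ij}(z)$ & counter of machine $i$ and its price for job $j$\\
$H$, $h$ & thresholds\\
$F$, $f_i$ & frozen jobs and their load on machine $i$\\
$S_i$, $D_i$ & bidders for machine $i$ and demand on it\\
$\Clear(z,H,F)$ & least clearing vector that is at least $z$\\
$U_i$ & free jobs allowed on machine $i$\\
$t_{ij}(x)$ & least price at which job $j$ does not bid for machine $i$\\
$T_i$ & least processing time of bidders that overloads machine $i$\\
$Q_i(y)$ & largest $\theta$ with $p_i(\{j\in U_i:y_j\ge\theta\})\ge T_i$\\
$\viol(x)$, $\nxt(x)$ & uncut weight of a cut $x$ and its successor (Section~\ref{sec:swap})\\\hline
\end{tabular}
\end{center}

\section{The Frank--Tardos theorem}
\label{app:FT}

The following result is used only in the remark at the end of Section~\ref{sec:jump}.

\begin{theorem}[\cite{FT}]
\label{thm:FT}
Given $w\in\mathbb{Q}^d$ and a positive integer~$N$, one can compute $\bar w\in\mathbb{Z}^d$ with $\|\bar w\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $w\cdot b$ and $\bar w\cdot b$ have the same sign for all $b\in\mathbb{Z}^d$ with $\|b\|_1\le N-1$. The computation uses a number of arithmetic operations polynomial in $d$ and $\log N$, on numbers of polynomial length.
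\end{theorem}

\end{document}
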